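\documentclass[11pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}

\title[The exponent $9/5$ in the Gowers--Long problem]{Wickets, grids and the exponent $9/5$ in the Gowers--Long problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(n,v,e)$ be the largest number of edges in a triple system on $n$ vertices in which no $e$ edges span at most $v$ vertices. Gowers and Long (\cite{GL21}) conjectured that for every $u$ there is an $\varepsilon_u>0$ with $f(n,u,u-4)\lesssim n^{2-\varepsilon_u}$. Using norm forms over finite fields, Vajpeyi (\cite{V26}) recently obtained lower bounds with the exponent $\frac53$ for $u=9$ and $\frac74-o(1)$ for $u=10,11$.

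We show that $f(n,11,7)\geq n^{9/5-o(1)}$, so that $\varepsilon_{11}\leq\frac15$. The example is a $p$-fold cover of a Ruzsa--Szemer\'edi type system over $\F_p^4$, twisted by one quadratic and two cubic forms. We also observe that caps over $\F_4$ give $f(n,9,5)\gtrsim n^{1.69}$. The conjecture itself is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Brown--Erd\H os--S\'os problem asks how many edges a triple system on $n$ vertices can have if no $e$ of its edges span at most $v$ vertices. Denote this maximum by $f(n,v,e)$. In the best known case, Ruzsa and Szemer\'edi (\cite{RS78}) proved that $f(n,6,3)=o(n^2)$. They also used Behrend's progression-free sets (\cite{B46}) to show that $f(n,6,3)\geq n^{2-o(1)}$, so no power of $n$ can be saved. A near-quadratic lower bound for $f(n,9,6)$ was recently found by Kong, Shangguan and Wang (\cite{KSW26}).

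In their work on increasing sequences of triples, Gowers and Long (\cite{GL21}, Conjecture 4.11) predicted that one more vertex changes the picture. Their conjecture says that for every $u$ there is an $\varepsilon_u>0$ such that
\begin{equation}\label{GL}
f(n,u,u-4)\lesssim n^{2-\varepsilon_u}.
\end{equation}
In what follows, $X\lesssim Y$ means that $X\leq CY$ with $C$ independent of $n$. The conjecture is open already for $u=9$. That case is governed by a configuration called the wicket, which was singled out by Gy\'arf\'as and S\'ark\"ozy (\cite{GS22}). Solymosi (\cite{S24}) showed that a linear triple system without wickets has $o(n^2)$ edges.

In the opposite direction, the probabilistic argument of Brown, Erd\H os and S\'os (\cite{BES73}) gives
$$f(n,u,u-4)\gtrsim n^{2-\frac{2}{u-5}}.$$
For $u=9,10,11$ the exponents are $\frac32$, $\frac85$ and $\frac53$. F\"uhrer and Solymosi (\cite{FS24}) raised the first of these to $1.544$ by means of caps in $\F_3^m$. Vajpeyi (\cite{V26}) then proved that
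\begin{equation}\label{previous}
f(n,9,5)\gtrsim n^{\frac53},\qquad f(n,10,6)\geq n^{\frac74-o(1)},\qquad f(n,11,7)\geq n^{\frac74-o(1)}.
\end{equation}
See \cite{V26} for intermediate results, and \cite{FG26} for constructions from finite geometry in the $r$-uniform version of the case $u=9$.

The examples behind (\ref{previous}) are arithmetic: their edges are progressions $(x,x+s,x+2s)$ in an abelian group. In such a system, an edge through two of the three free ends of a wicket must pass through the third. For this reason the cases $u=10$ and $u=11$ are treated together in \cite{V26}, and both come down to excluding a $3\times3$ grid.

In this paper we treat $u=11$ separately by working with a cover of an arithmetic system. An edge through two free ends of a wicket may now miss the third, but the resulting six edges cannot be extended by a seventh. This allows us to twist two of the vertex classes independently. A grid then has to satisfy two cubic equations rather than one, and the exponent rises from $\frac74$ to $\frac95$. The use of a norm form and of a cube to exclude grids is due to Vajpeyi; the passage to a cover is the new ingredient.

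Our results are lower bounds. They restrict the possible values of $\varepsilon_u$ in (\ref{GL}), but they neither prove nor disprove the conjecture.

\section{Statement of Results}

A triple system is \emph{linear} if two distinct edges share at most one vertex. It is \emph{tripartite} if its vertices are divided into classes $0,1,2$ and each edge has one vertex in each class. All our examples are linear and tripartite.

\subsection{Seven edges on eleven vertices}
Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all sufficiently large $n$,
$$f(n,11,7)\geq n^{\frac95}\exp\left(-C\sqrt{\log n}\right).$$
In particular, if (\ref{GL}) holds for $u=11$, then $\varepsilon_{11}\leq\frac15$.
\end{theorem}

\subsection{Five edges on nine vertices}
A \emph{cap} in $\F_q^m$ is a set containing no three distinct collinear points. The next result is a variant of the construction in \cite{FS24}, with $\F_4$ in place of $\F_3$. Over $\F_4$ no edges have to be discarded.

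\begin{theorem}\label{caps}
If $K\subset\F_4^m$ is a cap, then $f(3\cdot4^m,9,5)\geq4^m|K|$. Consequently,
$$f(n,9,5)\gtrsim n^{1+\frac{1}{10}\log_2120}\geq n^{1.69}.$$
\end{theorem}

This improves the first bound in (\ref{previous}). We have not compared it with the bounds in \cite{FG26}, and we make no claim of priority for it.

\section{Triangles, wickets and grids}

A \emph{triangle} consists of three edges which meet pairwise in three distinct vertices. A \emph{wicket} consists of three disjoint edges, the rows, and two disjoint edges, the columns, such that every row meets every column. Each row has one vertex on neither column, called its \emph{free end}. A \emph{grid} is a wicket together with a third column formed by the three free ends.

In a tripartite system the rows of a wicket contain three vertices of each class, while the columns contain two. Hence the three free ends lie in three different classes.

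The following lemma is proved in the last section. Its first part is due to F\"uhrer and Solymosi (\cite{FS24}), and its second part extends Lemmas 2.2 and 2.3 of \cite{V26} by one edge.

\begin{lemma}\label{structure}
Let $H$ be a linear tripartite triple system with no triangle.
\begin{enumerate}
\item Any five edges of $H$ spanning at most nine vertices form a wicket.
\item Suppose that $H$ has no grid, and that some seven edges span at most eleven vertices. Then $H$ contains a wicket with free ends $x,y,z$, where $z$ lies on the row $R$, an edge $E=\{x,y,z'\}$, and an edge $E'\notin\{E,R\}$, such that one of the following holds:
\begin{enumerate}
\item[(a)] $E'$ contains $z$ and one of $x,y$;
\item[(b)] $E'$ contains $z'$ and a vertex of $R\setminus\{z\}$.
\end{enumerate}
\end{enumerate}
\end{lemma}

Both examples have the same general form. Let $\Gamma$ be a finite abelian group, let $S$ be a finite set, and let $\Phi_0,\Phi_1,\Phi_2:S\to\Gamma$ be maps such that $\Phi_k-\Phi_l$ is injective whenever $k\neq l$. Define $H_\Phi$ to be the tripartite system on $\Gamma\times\{0,1,2\}$ with edges
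$$e(\gamma,s)=\{(\gamma+\Phi_k(s),k):k=0,1,2\},\qquad\gamma\in\Gamma,\ s\in S.$$
We call $s$ the \emph{label} of $e(\gamma,s)$.

\begin{lemma}\label{basic}
The system $H_\Phi$ is linear and has $|\Gamma||S|$ edges. Two distinct edges which meet have different labels. If $H_\Phi$ contains a triangle, then there are distinct $s,s',s''\in S$ with
\begin{equation}\label{triangleeq}
(\Phi_1-\Phi_0)(s)+(\Phi_2-\Phi_1)(s')=(\Phi_2-\Phi_0)(s'').
\end{equation}
\end{lemma}

\begin{proof}
The vertices of $e(\gamma,s)$ in classes $k$ and $l$ determine $(\Phi_k-\Phi_l)(s)$, and therefore $s$. The label and any one vertex determine $\gamma$. This proves the first two assertions.

Any two of the three meeting points of a triangle lie on a common edge, so these points have the form $(g_0,0),(g_1,1),(g_2,2)$. Equation (\ref{triangleeq}) is then the identity $(g_1-g_0)+(g_2-g_1)=g_2-g_0$. The three labels are distinct because the edges meet pairwise.
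\end{proof}

\section{Proof of Theorem \ref{main} - The exponent $9/5$}

Let $p\equiv1\pmod3$ be a prime and let $\nu\in\F_p$ be a non-square. Let $B\subset\F_p$ be a set in which $a+b=2c$ has only the solutions $a=b=c$. For $s=(s_1,s_2,s_3,s_4)\in\F_p^4$ put
$$N(s)=s_1^2-\nu s_2^2,\qquad T_0(s)=0,\qquad T_1(s)=s_3^3,\qquad T_2(s)=s_4^3.$$
Note that $N(s)=0$ only if $s_1=s_2=0$. Take
$$\Gamma=\F_p^4\times\F_p,\qquad S=\F_p\times\F_p\times B\times B,$$
and define
\begin{equation}\label{Phi}
\Phi_k(s)=\big(ks,\ kN(s)+T_k(s)\big),\qquad k=0,1,2.
\end{equation}
The first component shows that $\Phi_k-\Phi_l$ is injective for $k\neq l$. Thus $H=H_\Phi$ is linear, with $3p^5$ vertices and $p^7|B|^2$ edges.

In the first subsection we show that $H$ has no triangle and no grid. In the second we rule out the configurations in part (2) of Lemma \ref{structure}.

\subsection{Lemmas for the proof of Theorem \ref{main}}

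\begin{lemma}\label{notriangle}
The system $H$ contains no triangle.
\end{lemma}

\begin{proof}
Suppose that $s,s',s''\in S$ satisfy (\ref{triangleeq}). The component in $\F_p^4$ reads $s+s'=2s''$, so $s=s''+d$ and $s'=s''-d$ for some $d\in\F_p^4$. By the choice of $B$, the last two coordinates of $d$ vanish. Each $T_k$ therefore takes the same value at $s,s',s''$, and these terms cancel in the component in $\F_p$. What remains is
$$0=N(s''+d)+N(s''-d)-2N(s'')=2N(d).$$
Hence $d=0$ and the labels are equal. The conclusion follows from Lemma \ref{basic}.
\end{proof}

For $i,j\in\{0,1,2\}$, let $L(i,j)\in\{0,1,2\}$ be the remainder of $i+j$ on division by $3$. The next lemma describes a grid in an arithmetic system. It goes back to F\"uredi and Ruszink\'o (\cite{FR13}), and we use the form given in Proposition 3.12 of \cite{V26}.

\begin{lemma}\label{hexagon}
Let $V$ be a vector space over $\F_p$. Suppose that $a^i,b^j,r^i,c^j\in V$ satisfy
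$$a^i-b^j=L(i,j)(c^j-r^i),\qquad i,j\in\{0,1,2\}.$$
Then there are $m,d^0,d^1,d^2\in V$ with $d^0+d^1+d^2=0$ such that
\begin{equation}\label{hex}
c^j=m+d^j\quad(j=0,1,2),\qquad r^0=m-d^1,\quad r^1=m-d^0,\quad r^2=m-d^2.
\end{equation}
\end{lemma}

\begin{proof}
The alternating sum of $a^i-b^j$ over two values of $i$ and two values of $j$ is zero. Applying this to the index sets $\{0,1\}\times\{0,1\}$, $\{0,1\}\times\{0,2\}$ and $\{0,2\}\times\{0,1\}$, we obtain
$$r^0+c^1=r^1+c^0,\qquad 2r^0+r^1=c^0+2c^2,\qquad r^0+2r^2=2c^0+c^1.$$
Set $m=(r^0+c^1)/2$ and $d^j=c^j-m$. Then $r^0=m-d^1$, and the first equation gives $r^1=m-d^0$. The second becomes $2(d^0+d^1+d^2)=0$, and the third gives $r^2=m+d^0+d^1=m-d^2$.
\end{proof}

\begin{lemma}\label{nogrid}
The system $H$ contains no grid.
\end{lemma}

\begin{proof}
Suppose that the rows $e(\alpha^i,r^i)$ and the columns $e(\beta^j,c^j)$ form a grid. The classes of the nine vertices form a Latin square of order three. Reorder the rows and columns so that its first row and first column both read $0,1,2$. The square is then $L$, and so
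\begin{equation}\label{grideq}
\alpha^i-\beta^j=\Phi_{L(i,j)}(c^j)-\Phi_{L(i,j)}(r^i),\qquad i,j\in\{0,1,2\}.
\end{equation}
By Lemma \ref{hexagon}, applied to the component in $\F_p^4$, the six labels have the form (\ref{hex}) with $m,d^j\in\F_p^4$ and $d^0+d^1+d^2=0$.

We first deal with the last two coordinates. For each $k$, the three cells with $L(i,j)=k$ use every row and every column once. Summing (\ref{grideq}) over these cells gives
$$\sum_i\alpha^i-\sum_j\beta^j=\sum_j\big(\Phi_k(m+d^j)-\Phi_k(m-d^j)\big).$$
The left side does not depend on $k$, and the right side vanishes for $k=0$. Hence the right side vanishes for $k=1$ and $k=2$ as well.

The expression $N(m+d)-N(m-d)$ is linear in $d$, so its sum over $d=d^0,d^1,d^2$ is zero. The component in $\F_p$ therefore yields the two equations
$$0=\sum_j\big((m_t+d^j_t)^3-(m_t-d^j_t)^3\big)=6m_t^2\sum_jd^j_t+2\sum_j(d^j_t)^3=6\,d^0_td^1_td^2_t,\qquad t=3,4.$$
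Fix $t\in\{3,4\}$. One of the numbers $d^j_t$ is zero, so the other two are $\delta$ and $-\delta$ for some $\delta\in\F_p$. The $t$-th coordinates of $c^0,c^1,c^2$ are then $m_t,m_t+\delta,m_t-\delta$ in some order. They lie in $B$, which forces $\delta=0$. Thus
\begin{equation}\label{lasttwo}
d^j_3=d^j_4=0,\qquad j=0,1,2.
\end{equation}

It follows that each $T_k$ takes a single value on the six labels. The component in $\F_p$ of the right side of (\ref{grideq}) thus reduces to $L(i,j)\big(N(c^j)-N(r^i)\big)$. Applying Lemma \ref{hexagon} again, now with $V=\F_p$, we find that
$$N(c^0)+N(r^1)=N(c^1)+N(r^0)=N(c^2)+N(r^2).$$
By (\ref{hex}) these three sums are $2N(m)+2N(d^j)$ for $j=0,1,2$. Hence $N(d^0),N(d^1),N(d^2)$ have a common value $\tau$. Since the $d^j$ sum to zero,
$$N(d^i+d^j)-N(d^i)-N(d^j)=-\tau,\qquad i\neq j.$$

As $p\equiv1\pmod3$, the field $\F_p$ contains two primitive cube roots of unity. If $\omega$ is either of them, then
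$$N(d^0+\omega d^1+\omega^2d^2)=\tau(1+\omega^2+\omega^4)-\tau(\omega+\omega^2+\omega^3)=0.$$
Together with (\ref{lasttwo}), this shows that $d^0+\omega d^1+\omega^2d^2=0$. The same equation holds with $1$ in place of $\omega$. A polynomial of degree at most two with three roots is zero, so $d^0=d^1=d^2=0$. All six labels are then equal. This contradicts Lemma \ref{basic}, because every row meets every column.
\end{proof}

\subsec{}
\subsection{Completion of the proof of Theorem \ref{main}}

For a vertex $v=((g,h),k)$ with $g\in\F_p^4$ and $h\in\F_p$, write $\bar v=g$. If $v,v'$ are the vertices in classes $k\neq l$ of an edge with label $s$, then by (\ref{Phi}),
\begin{equation}\label{label}
s=\frac{\bar v-\bar v'}{k-l}.
\end{equation}
Let $w(v)$ be $1,-2,1$ according as $v$ has class $0,1,2$. Every edge $e$ satisfies
\begin{equation}\label{weights}
\sum_{v\in e}w(v)\bar v=0.
\end{equation}

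Suppose that seven edges of $H$ span at most eleven vertices. By Lemmas \ref{notriangle} and \ref{nogrid}, part (2) of Lemma \ref{structure} applies. Let $x,y,z,z',R,E,E'$ be as described there. The free ends $x,y,z$ lie in different classes, and so do $x,y,z'$. Hence $z$ and $z'$ lie in the same class.

We now use the closure argument from Lemma 3.9 of \cite{V26}. Adding (\ref{weights}) over the three rows of the wicket and subtracting it for the two columns leaves
$$w(x)\bar x+w(y)\bar y+w(z)\bar z=0.$$
Comparing this with (\ref{weights}) for $E=\{x,y,z'\}$, we see that $\bar z=\bar z'$. Thus replacing $z$ by $z'$ does not affect formula (\ref{label}).

In case (a), the edges $E$ and $E'$ share a vertex $v\in\{x,y\}$. Compute the label of $E$ from $v,z'$ and the label of $E'$ from $v,z$. The two labels agree. In case (b), the edges $R$ and $E'$ share a vertex $v\neq z$. Compute the label of $R$ from $v,z$ and the label of $E'$ from $v,z'$. Again they agree. In either case two distinct edges with the same label meet, contrary to Lemma \ref{basic}. We conclude that
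\begin{equation}\label{count}
f(3p^5,11,7)\geq p^7|B|^2.
\end{equation}

Behrend's theorem (\cite{B46}) states that for large $M$ the interval $\{1,\dots,M\}$ has a subset of size at least $M\exp(-C_0\sqrt{\log M})$ with no non-constant three-term progression. For $M=\frac{p-1}{2}$, a congruence $a+b\equiv2c\pmod p$ in this interval is an equality. We may therefore take
$$|B|\geq p\exp\left(-C_1\sqrt{\log p}\right).$$

Finally, let $n$ be large. By the prime number theorem in arithmetic progressions, there is a prime $p\equiv1\pmod3$ with $\frac12(n/3)^{1/5}\leq p\leq(n/3)^{1/5}$. Adding isolated vertices and using (\ref{count}), we obtain
$$f(n,11,7)\geq p^9\exp\left(-2C_1\sqrt{\log p}\right)\geq n^{\frac95}\exp\left(-C\sqrt{\log n}\right).$$
This proves Theorem \ref{main}.

\section{Proof of Theorem \ref{caps} - Caps over $\F_4$}

Write $\F_4=\{0,1,\omega,\omega^2\}$. Take $\Gamma=\F_4^m$, $S=K$ and $\Phi_k(s)=\omega^ks$. Then $H_\Phi$ has $3\cdot4^m$ vertices and $4^m|K|$ edges. By part (1) of Lemma \ref{structure}, it is enough to exclude triangles and wickets.

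Equation (\ref{triangleeq}) becomes $s+\omega s'+\omega^2s''=0$. Its coefficients are non-zero and sum to zero, so a triangle would give three distinct collinear points of $K$.

Now suppose that the rows $e(\alpha^i,r^i)$, $i=0,1,2$, and the columns $e(\beta^j,c^j)$, $j=0,1$, form a wicket. Number the rows so that row $i$ meets column $0$ in class $i$. It meets column $1$ in a different class, and the only permutations of $\mathbb Z/3\mathbb Z$ without fixed points are the two shifts. Hence there is a $\theta\in\{\omega,\omega^2\}$ such that for all $i$,
$$\alpha^i+\omega^ir^i=\beta^0+\omega^ic^0,\qquad\alpha^i+\theta\omega^ir^i=\beta^1+\theta\omega^ic^1.$$
Subtracting, we get
$$(1-\theta)r^i=c^0-\theta c^1+\omega^{-i}(\beta^0-\beta^1).$$
If $\beta^0\neq\beta^1$, then $r^0,r^1,r^2$ are distinct and collinear. If $\beta^0=\beta^1$, then $r^0-c^0=\theta(r^0-c^1)$. Since $r^0\neq c^1$ by Lemma \ref{basic}, the points $r^0,c^0,c^1$ are distinct and collinear. Both cases are impossible, which proves the first assertion.

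There is a cap $K_0\subset\F_4^5$ with $120$ points, an affine part of Glynn's $126$-cap in $PG(5,4)$ (\cite{G99}; see also \cite{E04}). For every $t$ the product $K_0^t\subset\F_4^{5t}$ is a cap, because a line projects injectively to at least one factor. Thus
$$f(3\cdot2^{10t},9,5)\geq2^{10t}120^t.$$
Choosing the largest $t$ with $3\cdot2^{10t}\leq n$ gives the second assertion of Theorem \ref{caps}.

\section{Proof of Lemma \ref{structure}: Small configurations}

We use the following observation repeatedly.
\begin{quote}
$(*)$ If two distinct edges $e,e'$ of $H$ meet, then any other edge contains at most one vertex of $e\cup e'$.
\end{quote}
Indeed, two vertices in $e$, or two in $e'$, would contradict linearity. One vertex in $e\setminus e'$ and one in $e'\setminus e$ would produce a triangle.

To prove (1), consider five edges spanning at most nine vertices, and let $\deg v$ be the number of them containing $v$. Suppose that $\deg v=D\geq3$ for some $v$. The edges through $v$ cover $2D+1$ vertices, and by $(*)$ each remaining edge contains at most one of these. If $D\geq4$, the five edges span eleven vertices. If $D=3$, then by linearity they span at least $7+2+1=10$. Hence all degrees are at most two.

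The degrees sum to $15$, so at least six vertices have degree two. The intersection graph of the five edges therefore has at least six edges. It has no triangle, since $H$ has none and no vertex has degree three. By Mantel's theorem it is $K_{2,3}$, which says that the five edges form a wicket.

To prove (2), let $k\in\{6,7\}$ and consider $k$ edges spanning at most $k+4$ vertices. We claim that some $k-1$ of them span at most $k+3$ vertices. If some vertex lies on only one of the edges, delete that edge. Otherwise the number of vertices is at most $\lfloor3k/2\rfloor=k+3$, and any edge may be deleted.

Applying the claim twice and then using (1), we find that the seven edges consist of a wicket $W$ and two further edges $E$ and $E'$, where $W$ and $E$ together span at most ten vertices. In particular, $E$ contains at least two of the nine vertices of $W$.

Every vertex of $W$ lies on a row, and every row meets both columns. By $(*)$, if an edge outside $W$ contains two vertices of $W$, then neither lies on a column, so both are free ends. As $H$ has no grid, $E=\{x,y,z'\}$, where $x,y$ are free ends and $z'$ is not a vertex of $W$. Let $z$ be the third free end and let $R$ be its row.

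Now $W$ and $E$ span exactly ten vertices, so $E'$ contains at least two of them. If $E'$ contains two vertices of $W$, then these are free ends. By linearity they are not $x$ and $y$, and we are in case (a). Otherwise $E'$ contains $z'$ and a vertex $v$ of $W$. The rows through $x$ and $y$ meet $E$, so by $(*)$ the vertex $v$ lies on $R$. Moreover $v\neq z$, because $z$ and $z'$ lie in the same class. This is case (b), and Lemma \ref{structure} is proved.

\end{document}
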